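\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\pg}{pg}
\newcommand{\flip}[1]{\overline{#1}}

\title{A lower bound of $\Omega(43.75^n)$ on the maximum number of plane graphs using Koch chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Koch chains give sets of $n$ points with $\Omega(43.75^n)$ crossing-free geometric graphs.
The best published bound is $\Omega(42.11^n)$, due to Huemer, Pilz and Silveira~(2019).
We also prove that no chain on $n$ points has more than $45^n$ such graphs.
Our base is therefore within $3\%$ of the optimum in the class of chains, which contains the earlier record constructions.
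\end{abstract}

\section{Introduction}
Let $S$ be a set of $n$ points in the plane, no three on a line.
A \emph{plane graph}, or \emph{crossing-free geometric graph}, on $S$ is a set of segments with endpoints in $S$, no two of which cross.
We write $\pg(S)$ for the number of these graphs, and ask how large it can be.
Ajtai et al.~\cite{ajtai} proved that it is at most exponential in~$n$.
Sharir and Sheffer~\cite{ss} obtained the bound $O(187.53^n)$, which a recent preprint of Gabrielsson, Sheffer and Sober\'on~\cite{gss} lowers to $O(162.23^n)$.
In the other direction, the double chain has $\Omega(39.79^n)$ plane graphs~\cite{gnt}, and the double zig-zag chain has $\Omega(41.18^n)$~\cite{aich}.
Huemer, Pilz and Silveira~\cite{hps} reached $\Omega(42.11^n)$ by analyzing generalized double zig-zag chains with production matrices.
Here we raise the lower bound to $\Omega(43.75^n)$ (Theorem~\ref{thm:main}).

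The three constructions just mentioned are \emph{chains} in the sense of Rutschmann and Wettstein~\cite{rw}.
Those authors introduced a recursively defined example, the \emph{Koch chain}, and used it to obtain point sets with $\Omega(9.08^n)$ triangulations.
We use the same point sets.
We also show that little room is left in this class: every chain on $n$ points has fewer than $45^n$ plane graphs (Theorem~\ref{thm:upper}).

Our method describes the graphs on one side of a chain by a polynomial, which records how many points they leave uncovered.
Evaluating this polynomial at $2+\sqrt2$ turns it into a random variable.
When two chains are joined, the factor gained from the edges between them is exactly the expected minimum of their two variables.
This leads to an infinite product for the growth rate of Koch chains.
Two classical moment inequalities then control all its factors at once, so we never have to cut off the recursion.
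The only numerical input consists of four explicit polynomials of degree at most~$16$.

The closest earlier work is~\cite{hps} and~\cite{rw}.
From~\cite{rw} we take chains, their convex and concave sums, and the plan of following polynomials through these sums.
For triangulations, such polynomials and their multiplicative properties go back to Bacher and Mouton~\cite{bm}; see also Bui~\cite{bui}.
Classifying plane graphs by their covered points is an idea used in~\cite{aich,hps}.
The triangulation bound of~\cite{rw} comes from a computer calculation on a Koch chain with $2^{21}$ edges, and our probabilistic estimates take the place of such a calculation.
Bouvel et al.~\cite{bfgk} extended the recursive counting of triangulations to further point sets.

\paragraph{Outline.}
Section~\ref{sec:warm} proves the basic identity in the simplest setting, a single convex corner.
Section~\ref{sec:chains} defines the point sets, and Section~\ref{sec:count} derives the rules for counting their graphs.
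The lower bound is proved in Section~\ref{sec:lower}, and the upper bound for all chains in Section~\ref{sec:upper}.

\section{Warm-up for a single corner}\label{sec:warm}
Let $u_k,\dots,u_1,v,w_1,\dots,w_l$ be points in convex position, in this order, with $k,l\ge1$.
Call an edge $u_iw_j$ a \emph{bridge}, and identify it with the pair $(i,j)$.
A set of bridges is crossing-free exactly if it is totally ordered in the componentwise order.
Let $D(i,j)$ be the number of such sets whose largest (outermost) element is $(i,j)$.
Then
\[
D(i,j)=1+\sum_{\substack{1\le i'\le i,\ 1\le j'\le j\\ (i',j')\ne(i,j)}}D(i',j') .
\]
For example, $D(1,j)=2^{j-1}$, $D(2,2)=6$, $D(2,3)=16$ and $D(2,4)=40$.

Throughout the paper we use the constants
\[
\theta=2+\sqrt2,\qquad t=1/\theta,\qquad \kappa=1-t=1/\sqrt2 .
\]
They are chosen so that $\sum_{r\ge1}\kappa^{2r}=1$.
Let $G$ be a geometric random variable with $\Pr[G=r]=t\kappa^r$ for $r\ge0$, and let $S_k$ be a sum of $k$ independent copies of~$G$.

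\begin{lemma}\label{lem:tokens}
Let $S_k$ and $S'_l$ be independent such sums. For every polynomial $f$,
\[
\sum_{i=1}^k\sum_{j=1}^l D(i,j)\,t^{i+j-1}\,\E f(S_{k+l+2-i-j})
= t\;\E\sum_{d=1}^{\min(S_k,S'_l)} f(S_k+S'_l-2d).
\]
\end{lemma}
\begin{proof}
Place any number of tokens on each $u_i$ and each $w_j$, and give every token weight~$\kappa$.
The right-hand side is $t^{k+l+1}$ times a weighted sum over all placements and all $d\ge1$ such that both sides of $v$ carry at least $d$ tokens.

Given a placement and $d$, list the tokens on each side starting from~$v$.
Pair the first $d$ tokens of one list, in order, with the first $d$ tokens of the other.
This produces a non-empty crossing-free set of bridges, each with a positive multiplicity.
If its outermost bridge is $(i,j)$, then the unpaired tokens lie on the $q=k+l+2-i-j$ points $u_i,\dots,u_k,w_j,\dots,w_l$.
Conversely, any such bridges, multiplicities and unpaired tokens come from exactly one placement and one~$d$.

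Summing over the multiplicity of a bridge gives the factor $\sum_{r\ge1}\kappa^{2r}=1$.
The argument of $f$ is the number of unpaired tokens, and summing over these tokens gives $t^{-q}\,\E f(S_q)$.
Since $k+l+1-q=i+j-1$, the identity follows.
All sums converge absolutely.
\end{proof}

\section{Chains and Koch chains}\label{sec:chains}
We now define the point sets and explain what has to be counted.

\subsection{The point sets}
The material of this subsection is from~\cite{rw}; we include the short arguments.
A \emph{chain} of \emph{length} $m\ge1$ is a sequence $p_0,\dots,p_m$ of points with increasing $x$-coordinates, no three on a line, such that no segment between two of the points crosses a \emph{chain edge} $p_{i-1}p_i$.
Every other edge $p_ip_j$ passes either above all the points $p_{i+1},\dots,p_{j-1}$ or below all of them.
We call it \emph{upper} or \emph{lower} accordingly.
An upper edge never crosses a lower edge.
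Two upper edges cross exactly if their four indices are distinct and interleave, as in convex position, and the same holds for two lower edges.
We therefore identify chains that have the same upper and lower edges.

The \emph{flip} $\flip{C}$ of a chain $C$ is its reflection in the $x$-axis.
The \emph{convex sum} $A\vee B$ identifies the last point of $A$ with the first point of~$B$.
Edges within $A$ or within $B$ keep their type, and all other edges are upper.
To realize it, translate the common point to the origin, and apply $(x,y)\mapsto(x,\varepsilon y+|x|)$ for a small $\varepsilon>0$.
The \emph{concave sum} $A\wedge B$ is defined in the same way, with all new edges lower.

Every chain of length $m\ge2$ is a convex or a concave sum of two shorter chains.
Indeed, if $p_0p_m$ is upper, then some $p_i$ with $0<i<m$ is a vertex of the lower convex hull, and all edges $p_jp_k$ with $j<i<k$ are upper.
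The other case is symmetric.

The \emph{Koch chain} $K_s$ has length $2^s$. The chain $K_0$ is a single edge, and
\[
K_{s+1}=\flip{K_s}\vee\flip{K_s}.
\]

\subsection{Counting strategy}
An \emph{upper graph} of a chain $C$ is a crossing-free set of upper edges.
It \emph{covers} the point $p_j$ if it contains an edge $p_ip_k$ with $i<j<k$.
Let $U_C(z)$ be the polynomial in which the coefficient of $z^k$ is the number of upper graphs with exactly $k+1$ uncovered points.
Define $L_C=U_{\flip{C}}$, which counts the lower graphs.
The chain edges, the upper graph and the lower graph can be chosen independently, so for a chain of length~$m$,
\begin{equation}\label{eq:pg}
\pg(C)=2^m\,U_C(1)\,L_C(1).
\end{equation}
Lemma~\ref{lem:tokens} makes these polynomials easier to handle at $z=\theta$ than at $z=1$.
We will work at $\theta$ and bound the average number of uncovered points in a Koch chain from above.
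This single estimate has two consequences: the values at $\theta$ are large, and passing from $\theta$ to $1$ does not change the growth rate.

\section{Counting for the upper and lower parts}\label{sec:count}

\subsection{The polynomials of a sum}
Define a commutative bilinear operation on polynomials without constant term by
\begin{equation}\label{eq:vee}
z^k\vee z^l=z^{k+l}+\sum_{i=1}^k\sum_{j=1}^l D(i,j)\,z^{k+l+1-i-j}.
\end{equation}

\begin{lemma}\label{lem:sum}
For all chains $A$ and $B$ we have $U_{A\vee B}=U_A\vee U_B$ and $L_{A\vee B}=L_AL_B$.
\end{lemma}
\begin{proof}
Every lower edge of $A\vee B$ lies within $A$ or within $B$, which gives the second formula.
For the first, let $v$ be the common point.
Fix upper graphs of $A$ and $B$ with uncovered points $u_k,\dots,u_1,v$ and $v,w_1,\dots,w_l$.
The edges passing over $v$ that cross neither graph are exactly the bridges $u_iw_j$, and they cross each other as in Section~\ref{sec:warm}.
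Using no bridge leaves $k+l+1$ points uncovered.
Using a set with outermost bridge $(i,j)$ leaves $k+l+2-i-j$ points uncovered.
\end{proof}

Write $U_s=U_{K_s}$. By Lemma~\ref{lem:sum}, we have $U_0=z$, $U_1=z\vee z$, and
\begin{equation}\label{eq:rec}
L_{K_{s+1}}=U_s^2,\qquad U_{s+2}=U_s^2\vee U_s^2\qquad(s\ge0).
\end{equation}
Expanding with~\eqref{eq:vee} gives
\begin{equation}\label{eq:polys}
\begin{aligned}
U_1={}&z^2+z,\\
U_2={}&z^4+z^3+4z^2+6z,\\
U_3={}&z^8+5z^7+14z^6+40z^5+133z^4+385z^3+892z^2+1470z,\\
U_4={}&z^{16}+5z^{15}+30z^{14}+128z^{13}+485z^{12}+1753z^{11}+5940z^{10}\\
&+20014z^9+67480z^8+222812z^7+716656z^6+2198120z^5\\
&+6318224z^4+16642080z^3+38133376z^2+64327104z .
\end{aligned}
\end{equation}

\subsection{From polynomials to random variables}
Let $P=\sum_{k\ge1}P_kz^k$ be a non-zero polynomial with non-negative coefficients.
Define a random exponent $N_P$ by $\Pr[N_P=k]=P_k\theta^k/P(\theta)$.
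Let $Y_P$ be a sum of $N_P$ independent copies of $G$, and put
\[
\xi_P=1+tY_P,\qquad \rho(P)=\E\xi_P .
\]
The variable $tG$ has mean $\kappa$, variance $\kappa$, and third central moment $\nu=\kappa+\frac12$.
In particular, $\rho(P)=1+\kappa\,\E N_P\ge1+\kappa$.

Let $Q$ be a second such polynomial, and take $\xi_P$ and $\xi_Q$ independent.
Multiplying polynomials adds their random exponents, so
\begin{equation}\label{eq:product}
\xi_{PQ}\ \text{ has the distribution of }\ \xi_P+\xi_Q-1 .
\end{equation}
For the operation $\vee$, we define the \emph{gain}
\[
g(P,Q)=\frac{(P\vee Q)(\theta)}{P(\theta)\,Q(\theta)}\ \ge 1 .
\]

\begin{lemma}\label{lem:moments}
Let $\Sigma=\xi_P+\xi_Q$ and $\Delta=|\xi_P-\xi_Q|$. For $r=0,1,2,3$,
\begin{equation}\label{eq:mom}
g(P,Q)\;\E\,\xi_{P\vee Q}^{\,r}\le\frac{\E\,(\Sigma^{r+1}-\Delta^{r+1})}{2(r+1)} .
\end{equation}
Equality holds for $r=0$ and $r=1$, that is,
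\begin{equation}\label{eq:gain}
g(P,Q)=\E\min(\xi_P,\xi_Q),\qquad g(P,Q)\,\rho(P\vee Q)=\rho(P)\,\rho(Q).
\end{equation}
\end{lemma}
\begin{proof}
Let $G$ be independent of the other variables. For every polynomial $f$,
\begin{equation}\label{eq:master}
g(P,Q)\,\E f(Y_{P\vee Q}+G)=\E f(Y_P+Y_Q+G)+t\,\E\sum_{d=1}^{\min(Y_P,Y_Q)}f(Y_P+Y_Q-2d).
\end{equation}
For $P=z^k$ and $Q=z^l$, this follows from~\eqref{eq:vee} and Lemma~\ref{lem:tokens}.
After multiplication by $P(\theta)Q(\theta)$ both sides are bilinear in $P$ and $Q$, so it holds in general.

Let $\delta=tG-\kappa$, and let
\[
f_0(y)=1,\quad f_1(y)=y,\quad f_2(y)=y^2-\kappa,\quad f_3(y)=y^3-3\kappa y-\nu .
\]
Then $\E f_r(y+\delta)=y^r$ for every real $y$.
Apply~\eqref{eq:master} to $f(y)=f_r(t(y+1))$.
Since $t(Y_{P\vee Q}+G+1)=\xi_{P\vee Q}+\delta$ and $t(Y_P+Y_Q+G+1)=\Sigma-1+\delta$, we obtain
\[
g(P,Q)\;\E\,\xi_{P\vee Q}^{\,r}
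=\E\Bigl[(\Sigma-1)^r+t\sum_{d=1}^{\min(Y_P,Y_Q)}f_r(y_d)\Bigr],
\qquad y_d=\Sigma-2-(2d-1)t .
\]
The $y_d$ are the midpoints of intervals of length $2t$ that tile $[\Delta,\Sigma-2]$, and $\Sigma-1$ is the midpoint of $[\Sigma-2,\Sigma]$.
For $y\ge0$ we have $f_r(y)\le y^r$, and $y^r$ is convex.
Hence the bracket is at most $\frac12\int_\Delta^\Sigma y^r\,dy$, with equality if $r\le1$.
\end{proof}

\section{A lower bound using three moments}\label{sec:lower}
Put $R_s=\rho(U_s)$.
The second identity in~\eqref{eq:gain} says that a large gain is the same thing as a small value of $\rho(P\vee Q)$.
We therefore look for upper bounds on~$R_s$.
We use two inequalities from statistics, due to Plackett~\cite{plackett} and to Hodges and Lehmann~\cite{hl}, respectively.

\begin{lemma}\label{lem:classical}
\textup{(i)} If $X$ and $X'$ are independent and identically distributed with finite variance, then $\E|X-X'|\le2\sqrt{\Var(X)/3}$.

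\textup{(ii)} If $f$ is a probability density on $\mathbb{R}$ with $\int y^2f(y)\,dy=\sigma^2$, then $\int f^2\ge 3/(5\sqrt5\,\sigma)$.
\end{lemma}
\begin{proof}
(i) If $q$ is the quantile function of $X$, then $\E|X-X'|=2\int_0^1(q(u)-\E X)(2u-1)\,du$.
Now apply the Cauchy--Schwarz inequality.

(ii) Let $b=\sqrt5\,\sigma$, and write $x^+=\max(x,0)$. By the Cauchy--Schwarz inequality,
\[
\frac45\le\int f(y)\,(1-y^2/b^2)^+\,dy\le\Bigl(\frac{16b}{15}\int f^2\Bigr)^{1/2}.\qedhere
\]
\end{proof}

For $s\ge2$, let $\xi_s$ be the variable $\xi_P$ for $P=U_{s-2}^2$, the polynomial with $U_s=P\vee P$. Set
\[
\rho_s=\E\xi_s=2R_{s-2}-1,\qquad \sigma_s=\Bigl(\frac{\E\xi_s^3}{3\rho_s}\Bigr)^{1/2}.
\]

\begin{lemma}\label{lem:step}
Let $s\ge2$.
\begin{enumerate}
\item[\textup{(a)}] $R_s\le\rho_s^2\big/\bigl(\rho_s-\sqrt{\Var(\xi_s)/3}\,\bigr)$, provided that the denominator is positive.
\item[\textup{(b)}] $R_s\le\frac{5\sqrt5}{6}\,\sigma_s$.
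\item[\textup{(c)}] If $\sigma_s\le\tau$ and $\tau\ge5$, then $\sigma_{s+2}\le2.52\,\tau-0.5$.
\end{enumerate}
\end{lemma}
\begin{proof}
We drop the index $s$, and use Lemma~\ref{lem:moments} with $P=Q=U_{s-2}^2$.
Let $\xi'$ be an independent copy of $\xi$.
By~\eqref{eq:gain}, we have $R=\rho^2/g$, where $g=\E\min(\xi,\xi')=\rho-\frac12\E|\xi-\xi'|$.
So (a) follows from Lemma~\ref{lem:classical}(i).

The function $f(y)=\Pr[\xi>|y|]/(2\rho)$ is a symmetric probability density with variance~$\sigma^2$.
It satisfies $\int f^2=g/(2\rho^2)=1/(2R)$.
So (b) follows from Lemma~\ref{lem:classical}(ii).

For (c), put $\alpha=5\sqrt5/6$, $\beta=4/\sqrt3$ and $\eta=\xi_{U_s}$, so that $\E\eta=R$.
If $T$ and $T'$ are independent with density $f$, then
\[
\E|T-T'|=\frac1{4\rho^2}\,\E\int_{-\xi}^{\xi}\int_{-\xi'}^{\xi'}|y-y'|\,dy'\,dy
=\frac{\E(\Sigma^3-\Delta^3)}{12\rho^2}.
\]
Also $\Sigma^4-\Delta^4=8\xi\xi'(\xi^2+\xi'^2)$.
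Dividing~\eqref{eq:mom} by $gR=\rho^2$ and using Lemma~\ref{lem:classical}(i) again, we get
\[
\frac{\E\eta^2}{R}\le2\,\E|T-T'|\le\beta\tau,\qquad
\frac{\E\eta^3}{R}\le\frac{2\,\E\xi^3}{\rho}\le6\tau^2 .
\]
By~\eqref{eq:product}, the variable $\xi_{s+2}$ is distributed as $\eta+\eta'-1$, with $\eta'$ an independent copy of $\eta$. Hence
\begin{align*}
3(2R-1)\,\sigma_{s+2}^2&=2\,\E\eta^3+6(R-1)(\E\eta^2-R)-1\\
&\le12R\tau^2+6R(R-1)(\beta\tau-1).
\end{align*}
With $u=R-\frac12$ we have $R(R-1)\le u^2$, and so
\[
\sigma_{s+2}^2\le2\tau^2+\frac{\tau^2}{u}+u(\beta\tau-1).
\]
The right-hand side is convex in $u$.
Moreover $1\le u\le\alpha\tau-\frac12$, by $R\ge1+\kappa$ and~(b), so it is enough to look at these two endpoints.
At $u=1$ the value is at most $3.5\tau^2$.
At $u=\alpha\tau-\frac12$ we have $\tau^2/u\le0.57\tau$, and the value is at most
\[
(2+\alpha\beta)\tau^2-\bigl(\alpha+\tfrac\beta2-0.57\bigr)\tau+0.5\le6.31\tau^2-2.44\tau+0.5 .
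\]
For $\tau\ge5$, both bounds are below $(2.52\tau-0.5)^2=6.3504\tau^2-2.52\tau+0.25$.
\end{proof}

We now insert numbers.
The values $R_s=1+\kappa\theta U_s'(\theta)/U_s(\theta)$ for $s\le4$ come directly from~\eqref{eq:polys}.
For $s=5,6$, let $e_1$, $e_2$ and $e_3$ be the mean, the variance and the third central moment of the exponent $N_{U_{s-2}}$.
These also come from~\eqref{eq:polys}.
By~\eqref{eq:product} and conditioning on the exponent, the same three quantities for $\xi_s$ are
\[
\rho_s=1+2\kappa e_1,\qquad \Var(\xi_s)=2\kappa e_1+e_2,\qquad \gamma_s=2\nu e_1+3e_2+\kappa e_3 .
\]
Furthermore, $\sigma_s^2=\rho_s^2/3+\Var(\xi_s)+\gamma_s/(3\rho_s)$. Rounded to the digits shown, the values are
\[
\begin{array}{c|ccc|cccc}
s&e_1&e_2&e_3&\rho_s&\Var(\xi_s)&\gamma_s&\sigma_s\\\hline
5&5.23444&4.0159&-2.879&8.40261&11.4185&22.65&5.988\\
6&8.82146&13.9805&-4.317&13.47542&26.4560&60.19&9.406
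\end{array}
\]
Lemma~\ref{lem:step}(a) gives $R_5\le10.944$ and $R_6\le17.285$.
Since $\sigma_5\le5.99$ and $\sigma_6\le9.41$, part~(c) gives $\sigma_7\le14.5948$ and $\sigma_8\le23.2132$.
Iterating~(c) and then applying~(b), we obtain
\begin{equation}\label{eq:tail}
R_{7+2j}\le27.2\cdot2.52^{\,j},\qquad R_{8+2j}\le43.26\cdot2.52^{\,j}\qquad(j\ge0).
\end{equation}
In particular, $R_s=O(1.6^s)$.

\begin{proposition}\label{prop:limit}
Let $\varphi(R)=R^2/(2R-1)$. The limit $\lambda=\lim_{s\to\infty}\pg(K_s)^{1/2^s}$ exists, and
\[
\lambda=(34+24\sqrt2)\prod_{s\ge0}\varphi(R_s)^{-1/2^{s+1}} .
\]
\end{proposition}
\begin{proof}
Let $M_s=U_s(\theta)R_s$.
By~\eqref{eq:gain}, the quantity $P(\theta)\rho(P)$ is multiplicative under~$\vee$.
Thus $M_0=3+2\sqrt2$, $M_1=M_0^2$, and by~\eqref{eq:rec},
\[
M_{s+2}=\bigl(U_s(\theta)^2(2R_s-1)\bigr)^2=M_s^4/\varphi(R_s)^2 .
\]
By induction, for $s\ge1$,
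\begin{equation}\label{eq:tele}
\frac{\ln M_s}{2^s}+\frac{\ln M_{s-1}}{2^{s-1}}=2\ln M_0-\sum_{j=0}^{s-2}\frac{\ln\varphi(R_j)}{2^{j+1}} .
\end{equation}
The series converges by~\eqref{eq:tail}. By Jensen's inequality,
\[
U_s(\theta)\ge U_s(1)=U_s(\theta)\,\E\,\theta^{-N_{U_s}}\ge U_s(\theta)\,\theta^{-(R_s-1)/\kappa}.
\]
Hence $\ln U_s(1)=\ln M_s+O(R_s)=\ln M_s+o(2^s)$.
Now $\pg(K_s)=2^{2^s}U_s(1)\,U_{s-1}(1)^2$ by~\eqref{eq:pg} and~\eqref{eq:rec}.
The claim follows from~\eqref{eq:tele} and $2M_0^2=34+24\sqrt2$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{thm:main}
The maximum number of plane graphs on a set of $n$ points in general position is $\Omega(43.75^n)$.
\end{theorem}
\begin{proof}
The function $\varphi$ is increasing on $[1,\infty)$. The estimates above therefore give the following upper bounds.
\[
\setlength{\arraycolsep}{3.5pt}
\begin{array}{c|ccccccccc}
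s&0&1&2&3&4&5&6&7&8\\\hline
R_s&1.7072&2.2541&3.2620&4.7014&7.2378&10.944&17.285&27.2&43.26\\
\ln\varphi(R_s)&0.1883&0.3704&0.6556&0.9672&1.3578&1.7465&2.1861&2.6287&3.0858
\end{array}
\]
The terms with $s\le6$ contribute at most $0.41595$ to $\sum_s2^{-s-1}\ln\varphi(R_s)$.
For the other terms we use~\eqref{eq:tail} and the inequality $\varphi(xR)\le x\varphi(R)$ for $x,R\ge1$.
Since $\sum_{j\ge0}4^{-j}=\frac43$ and $\sum_{j\ge0}j4^{-j}\ln2.52<0.4108$, they contribute at most
\[
\frac{\frac43\cdot2.6287+0.4108}{256}+\frac{\frac43\cdot3.0858+0.4108}{512}<0.02414 .
\]
As $\ln(34+24\sqrt2)>4.21864$, Proposition~\ref{prop:limit} yields
\[
\ln\lambda>4.21864-0.41595-0.02414=3.77855>3.77850>\ln43.75 .
\]

Fix an $s$ with $\pg(K_s)\ge43.75^{2^s}$.
Given $n$, form a chain of length $n-1$ as a convex sum of $\lfloor(n-1)/2^s\rfloor$ copies of $K_s$ and some single edges.
Graphs on different summands do not cross, so this chain has at least $43.75^{\,n-2^s}$ plane graphs.
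\end{proof}

\section{A note on other chains}\label{sec:upper}
One may try to improve Theorem~\ref{thm:main} by taking the sums in a different order.
One may also mix pocket sizes in a generalized double zig-zag chain, as suggested in~\cite{hps}.
The result is again a chain: by~\cite[Theorem~2]{rw}, a point set has the order type of a chain whenever it has a spanning cycle of edges that no other edge crosses, one of which is a convex hull edge.
The following theorem limits all such attempts.

\begin{theorem}\label{thm:upper}
Every chain of length $m$ has at most $45^m$ plane graphs.
\end{theorem}

This time we need upper bounds on the gain. Write $g(k,l)=g(z^k,z^l)$.

\begin{lemma}\label{lem:gupper}
The function $g(k,l)$ is concave in each of its integer arguments.
If $a=\rho(P)$ and $a'=\rho(Q)$ are both at least $1+2\kappa$, then
\[
g(P,Q)\le a-\tfrac5{16}(a+2-a')^+ .
\]
\end{lemma}
\begin{proof}
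By~\eqref{eq:gain}, $g(k,l)=1+t\,\E\min(S_k,S'_l)$.
Adding one more copy of $G$ to $S_k$ increases the minimum by $\min(G,(S'_l-S_k)^+)$.
The expectation of this increment does not increase with $k$, which proves concavity.

We also have $g(k,l)=1+\frac\kappa2(k+l)-\frac t2\E|S_k-S'_l|$.
Adding an independent variable of mean zero to $S_k-S'_l$ cannot decrease its expected absolute value.
Hence $g(k+1,l+1)\le g(k,l)+\kappa$.
From~\eqref{eq:vee},
\[
g(2,2)=1.7867\ldots<1+2\kappa-\tfrac58,\qquad g(2,3)-g(2,2)=0.2182\ldots<\tfrac5{16}\kappa .
\]
For $2\le k\le l$ it follows that
\[
g(k,l)\le g(2,l-k+2)+\kappa(k-2)\le\tfrac38+\tfrac{\kappa}{16}(11k+5l).
\]
As $g$ is symmetric, the last expression also bounds $g(k,l)$ for $2\le l\le k$.

Now $g(P,Q)=\E\,g(N_P,N_Q)$ with independent exponents.
By concavity, this does not decrease if we replace each exponent by a variable with the same mean that takes only the floor and the ceiling of this mean as values.
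These values are at least~$2$.
Therefore $g(P,Q)\le(11a+5a')/16-\frac58=a-\frac5{16}(a+2-a')$.
Finally, $g(P,Q)\le a$ by~\eqref{eq:gain}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Let $\omega=45/(2\theta^2)=1.930194\ldots$, and let
\[
h(a,c)=1.05\max(a,c)+0.6\min(a,c)-1 .
\]
For a chain $C$ of length $m$, put $Z(C)=U_C(\theta)L_C(\theta)/\theta^{2m}$.
Call $C$ \emph{short} if $m\le2$, and \emph{long} otherwise.
The short chains are $K_0$, $K_1$ and $\flip{K_1}$, and the theorem is trivial for them.
Define $H(C)=\omega^m/Z(C)$ if $C$ is short, and $H(C)=h(\rho(U_C),\rho(L_C))$ if $C$ is long.
We prove by induction that every long chain satisfies
\begin{equation}\label{eq:claim}
\rho(U_C)\ge2.69,\qquad\rho(L_C)\ge2.69,\qquad Z(C)\,H(C)\le\omega^m .
\end{equation}
Then $H(C)\ge1$, and~\eqref{eq:pg} gives $\pg(C)\le(2\theta^2)^mZ(C)\le45^m$.

Statement~\eqref{eq:claim} is invariant under flips, so we may assume that $C=A\vee B$.
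Write $a=\rho(U_A)$, $c=\rho(L_A)$ and $H=H(A)$, and define $a',c',H'$ in the same way for~$B$.
Let $g=g(U_A,U_B)$.
By Lemma~\ref{lem:sum}, \eqref{eq:product} and~\eqref{eq:gain},
\begin{equation}\label{eq:update}
Z(C)=g\,Z(A)Z(B),\qquad\rho(U_C)=aa'/g,\qquad\rho(L_C)=c+c'-1 .
\end{equation}
These formulas are symmetric in $A$ and $B$.
If both are short, there are five cases. They satisfy~\eqref{eq:claim}, because $\omega^3>7.1912$ and $\omega^4>13.88$:
\[
\begin{array}{c|c|cccc}
C&m&Z(C)&\rho(U_C)&\rho(L_C)&Z(C)H(C)\\\hline
K_0\vee K_1&3&1.84315&2.69912&3.12132&7.1825\\
K_0\vee\flip{K_1}&3&1.89340&2.81421&2.96113&7.1906\\
K_1\vee K_1&4&2.75557&3.08199&3.82843&13.417\\
K_1\vee\flip{K_1}&4&2.86470&3.17527&3.66824&13.627\\
\flip{K_1}\vee\flip{K_1}&4&2.98676&3.26194&3.50805&13.860
\end{array}
\]

Otherwise we may assume that $B$ is long and $a\le a'$, since short chains have $a\le1+2\kappa<2.69$.
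As $g\le a$ and $c\ge1$, the first two parts of~\eqref{eq:claim} follow from~\eqref{eq:update}.
For the third it suffices to show $g\,h(aa'/g,\,c+c'-1)\le HH'$.
This says that the following two quantities are non-negative:
\begin{align*}
F_1&=HH'-1.05\,aa'-g\,\bigl(0.6(c+c')-1.6\bigr),\\
F_2&=HH'-0.6\,aa'-g\,\bigl(1.05(c+c')-2.05\bigr).
\end{align*}
We reduce this to a finite list of checks by eliminating the variables in turn.

\paragraph{Eliminating $g$.}
We claim that
\begin{equation}\label{eq:gbar}
g\le a-\mu\,(a_*-a')^+ ,
\end{equation}
where $\mu=\frac5{16}$ and $a_*=a+2$ if $A$ is long, and $\mu$ and $a_*$ are as follows if $A$ is short.
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|ccc|ccc|cc}
A&a&c&H&g(U_A,z^2)&g(U_A,z^3)&g(U_A,z^4)&\mu&a_*\\\hline
K_0&1.70711&1.70711&1.93019&1.46447&1.56497&1.62385&0.142&4.12\\
K_1&2.25403&2.41421&2.88164&1.7138&1.9054&2.0309&0.2&4.86\\
\flip{K_1}&2.41421&2.25403&2.88164&1.7868&2.0051&2.1501&0.22&4.98
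\end{array}
\]
For long $A$ this is Lemma~\ref{lem:gupper}.
For short $A$, compare the concave sequence $g(U_A,z^l)$ with the linear function $l\mapsto a-\mu(a_*-1-\kappa l)$.
The linear function is the larger one at $l=3$, and its slope $\mu\kappa$ lies between the two increments of the sequence next to $l=3$.
So it is the larger one for every $l\ge1$.
Averaging over $l=N_{U_B}$ and using $g\le a$ gives~\eqref{eq:gbar}.

Both $F_1$ and $F_2$ decrease with $g$. From now on we replace $g$ by the right-hand side of~\eqref{eq:gbar}.
Note that $g\le a\le\min(H,H')$.

\paragraph{Eliminating $c$ and $c'$.}
Regard $c'\ge2.69$ as a real variable.
The function $H'=h(a',c')$ has slope $0.6$ up to $c'=a'$, and slope $1.05$ after that.
Since $H\ge g$, the function $F_1$ is non-decreasing in~$c'$, while $F_2$ is linear up to $a'$ and non-decreasing after that.
So it suffices to check $F_1$ in the first, and $F_2$ in both, of the cases
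\[
\text{\emph{low}: }\ c'=2.69,\ H'=1.05a'+0.614;\qquad
\text{\emph{high}: }\ c'=a',\ H'=1.65a'-1 .
\]
If $A$ is long, the same reduction applies to $c$ and $H$.

\paragraph{Eliminating $a'$.}
Fix one of these cases, and regard $a'\ge a_0=\max(a,2.69)$ as a real variable.
For $a'\ge a_*$, each $F_i$ is linear with slope at least $1.05(H-a)\ge0$.
On $[a_0,a_*]$, it is a linear function minus a product of two non-decreasing linear functions, and hence concave.
So it suffices to check $a'=a_0$ and $a'=a_*$.

\paragraph{The remaining checks.}
If $A$ is long, we are left with the following polynomials in $a\ge2.69$. Their coefficients are rounded down.
\[
\begin{array}{ccc|l|l}
&A&B&\multicolumn{1}{c|}{a'=a}&\multicolumn{1}{c}{a'=a+2}\\\hline
F_1&\text{low}&\text{low}&0.0525a^2-0.3386a+1.3944&0.0525a^2-0.2336a+1.6663\\
F_2&\text{low}&\text{low}&0.5025a^2-2.3096a+2.6263&0.5025a^2-1.3046a+1.6663\\
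F_2&\text{low}&\text{high}&0.0825a^2-0.1552a-0.1300&0.0825a^2-0.6464a+1.4122\\
F_2&\text{high}&\text{low}&0.0825a^2-0.1552a-0.1300&0.0825a^2+1.4536a-2.7140\\
F_2&\text{high}&\text{high}&0.0225a^2+0.0625a-0.2813&0.0225a^2+0.8950a-2.3000
\end{array}
\]
Each of them either has negative discriminant, or is positive and increasing at $a=2.69$.
If $A$ is short, we are left with the following numbers, also rounded down. The low and high cases coincide for $a'=2.69$.
\[
\begin{array}{c|cc|ccc}
&\multicolumn{2}{c|}{a'=2.69}&\multicolumn{3}{c}{a'=a_*}\\
A&F_1&F_2&F_1\text{ (low)}&F_2\text{ (low)}&F_2\text{ (high)}\\\hline
K_0&0.25&0.02&0.37&0.93&0.02\\
K_1&0.88&0.24&1.67&2.44&1.05\\
\flip{K_1}&0.47&0.01&0.91&2.04&0.19
\end{array}
\]
All of them are positive, which completes the induction.
\end{proof}

\section{Conclusions}
Koch chains raise the lower bound on the maximum number of plane graphs from $\Omega(42.11^n)$ to $\Omega(43.75^n)$.
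Proposition~\ref{prop:limit} gives their exact growth rate as an infinite product, and Theorem~\ref{thm:upper} places the best growth rate of any family of chains between $43.75$ and~$45$.

We have not determined this best rate, and we do not claim that Koch chains are optimal, either among chains or among all point sets.
The gap to the general upper bound remains large.
By Theorem~\ref{thm:upper}, a lower bound with a base above $45$ would have to come from point sets that are not chains.

\begin{thebibliography}{99}

\bibitem{aich}
O.~Aichholzer, T.~Hackl, C.~Huemer, F.~Hurtado, H.~Krasser, and B.~Vogtenhuber.
On the number of plane geometric graphs.
\emph{Graphs Combin.}, 23:67--84, 2007.

\bibitem{ajtai}
M.~Ajtai, V.~Chv\'atal, M.~Newborn, and E.~Szemer\'edi.
Crossing-free subgraphs.
In \emph{Theory and Practice of Combinatorics}, pages 9--12. North-Holland, 1982.

\bibitem{bm}
R.~Bacher and F.~Mouton.
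Triangulations of nearly convex polygons.
arXiv:1012.2206, 2010.

\bibitem{bfgk}
M.~Bouvel, V.~F\'eray, X.~Goaoc, and F.~Koechlin.
Large chirotopes with computable numbers of triangulations.
arXiv:2603.10251, 2026.

\bibitem{bui}
H.~D. Bui.
Counting number of triangulations of point sets: Reinterpreting and generalizing the triangulation polynomials.
arXiv:2504.09615, 2025.

\bibitem{gss}
R.~Gabrielsson, A.~Sheffer, and P.~Sober\'on.
Constrained Delaunay charging schemes for plane graphs.
arXiv:2612.43708.

\bibitem{gnt}
A.~Garc\'{\i}a, M.~Noy, and J.~Tejel.
Lower bounds on the number of crossing-free subgraphs of $K_N$.
\emph{Comput. Geom.}, 16(4):211--221, 2000.

\bibitem{hl}
J.~L. Hodges, Jr. and E.~L. Lehmann.
The efficiency of some nonparametric competitors of the $t$-test.
\emph{Ann. Math. Statist.}, 27:324--335, 1956.

\bibitem{hps}
C.~Huemer, A.~Pilz, and R.~I. Silveira.
A new lower bound on the maximum number of plane graphs using production matrices.
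\emph{Comput. Geom.}, 84:36--49, 2019. arXiv:1902.09841.

\bibitem{plackett}
R.~L. Plackett.
Limits of the ratio of mean range to standard deviation.
\emph{Biometrika}, 34:120--122, 1947.

\bibitem{rw}
D.~Rutschmann and M.~Wettstein.
Chains, Koch chains, and point sets with many triangulations.
\emph{J. ACM}, 70(3), 2023. Numbering as in arXiv:2203.07584.

\bibitem{ss}
M.~Sharir and A.~Sheffer.
Counting plane graphs: Cross-graph charging schemes.
\emph{Combin. Probab. Comput.}, 22(6):935--954, 2013.

\end{thebibliography}

\end{document}
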